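# A median-run proof of the bounds for mutually uncorrelated primers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yazdi, Kiah, Gabrys and Milenkovic determined, up to constant factors, the maximum sizes of weakly mutually uncorrelated codes and of mutually uncorrelated codes that avoid primer dimers. Their results cover binary, DNA and GC-balanced DNA words. We give a short, self-contained proof of all these bounds, with explicit constants. The run length in the construction is taken to be the median of the longest run of zeros in fair coin tossing. The counting then reduces to a one-line union bound and a product of factors 1/2.

## 1. The theorem

We use the alphabets $\{0,1\}$ and $\{\mathtt A,\mathtt C,\mathtt G,\mathtt T\}$. Complementation exchanges $0\leftrightarrow1$, $\mathtt A\leftrightarrow\mathtt T$ and $\mathtt C\leftrightarrow\mathtt G$. A DNA word is *balanced* if exactly half of its letters are $\mathtt C$ or $\mathtt G$. The terms "contains" and "avoids" refer to consecutive letters.

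Let $C$ be a code, that is, a set of words of the same length $n\ge2$.

- $C$ is *$\kappa$-weakly mutually uncorrelated* ($\kappa$-WMU) if no proper prefix of length at least $\kappa$ of a codeword is a suffix of a codeword. A 1-WMU code is called *mutually uncorrelated* (MU).
- $C$ *avoids primer dimers of length $f$* (is $f$-APD) if no window of a codeword is the complement or the reversed complement of a window of a codeword. A *window* is a string of $f$ consecutive letters.

In both definitions the two codewords may be equal.

**Theorem.** *Let $\Omega$ be the set of all binary words, of all DNA words, or (for even $n$) of all balanced DNA words of length $n\ge2$. Thus $|\Omega|$ is $2^n$, $4^n$ or $\binom n{n/2}2^n$.*

**(a)** *Let $1\le\kappa<n$ and $m=n-\kappa+1$. The maximum size $W$ of a $\kappa$-WMU code in $\Omega$ satisfies*
$$\frac{|\Omega|}{16m}\le W\le\frac{|\Omega|}{m}.$$

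**(b)** *Let $p,f$ be positive integers with $f\le n\le pf$, and with $f\ge3$ in the binary case. The maximum size $M$ of an MU, $f$-APD code in $\Omega$ satisfies*
$$2^{-19p}\,\frac{|\Omega|}{n}\le M\le\frac{|\Omega|}{n}.$$

The restriction $f\ge3$ is necessary. Every word of a binary MU code contains $01$ or $10$, and each of these is its own reversed complement.

Yazdi et al. [1] name the order-optimal codes of their Table I as their main results. The theorem above contains the corresponding statements, numbered as in the arXiv version.

| Result in [1] | Codes | Lower-bound constant in [1] | Here |
|---|---|---|---|
| Theorem 3 | binary WMU; DNA WMU | $3/64$; $63/1024$ | $1/16$ |
| Theorem 6(i) | balanced DNA WMU | $3/64$ | $1/16$ |
| Theorem 7 | binary MU and APD, $n=pf$ | unspecified, depends on $p$ | $2^{-19p}$ |
| Theorem 8 | balanced DNA MU and APD, $n=pf$ | unspecified, depends on $p$ | $2^{-19p}$ |

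The upper bounds are the same as in [1]. The remaining upper bounds of Theorem 6, for balanced binary codes, follow from §3.1. The remaining lower bound of Theorem 6 is the Dyck-word code that [1] takes from Bilotta, Pergola and Pinzani [9], and we do not reprove it.

## 2. Previous proofs and what is new

The standard MU codes, due to Gilbert [2] and Levenshtein [3], begin with a run of zeros that occurs nowhere else. Over $q$ letters their size is asymptotic to $\frac{q-1}{qe}\cdot\frac{q^n}{n}$ along a sequence of lengths. Levy and Yaakobi [5] found the asymptotics for all lengths, and Blackburn [7] recently proved that the constant $\frac{q-1}{qe}$ is best possible. For $\kappa$-WMU codes with $n\ge2\kappa-1$, Blackburn, Esfahani, Kreher and Stinson [6] give the sharper upper bound $q^n/(2m-1)$. We make no claim to the best constants.

**Part (a).** The simplest earlier lower-bound proof I know is Blackburn's [4, Lemma 3], on which [1] relies. It takes a run of length $k$, bounds the density of the code below by a multiple of $q^{-k}-nq^{-2k}$, optimises over $k$, and estimates the loss from rounding $k$. It is stated for $n\to\infty$.

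**Part (b).** The proof in [1] concatenates blocks that contain a long run of ones but no long run of zeros. It estimates the sizes of three auxiliary codes. To count the blocks, it first counts words with no long run of either kind, and then inserts $01^k0$ at every possible position, which must give distinct words. The choice $k=\lceil\log_2 3f\rceil$ balances these two steps, and $f$ must be even and at least $2k+6$. Chee, Kiah and Wei [8] use the same insertion argument, with an encoding algorithm for the first step.

**What is new.** We keep the shape of these codes and replace the counting. If the run length is a median, then "this length is reached" and "this length is not exceeded" each have probability at least 1/2 by definition.

- In (a), this removes the optimisation, the rounding estimate and the restriction to large lengths. One binary count beats the constants of [1] for both alphabets.
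- In (b), where the saving is larger, we pause at the first long run and use the symmetry between 0 and 1. This removes the pattern-avoidance lemma, the auxiliary code without long runs, the insertion map and the balancing of estimates.

To my knowledge this argument has not been used for these codes. Two standard steps are not new and are proved here for completeness. The rotation argument of §3.1 appears as a double count in the proof of [1, Theorem 6], and §3.2 is a form of the decoupling construction of [1].

## 3. Proof of the theorem

### 3.1 Upper bounds

Let $\rho$ move the first letter of a word to the end, and let $C\subseteq\Omega$ be $\kappa$-WMU. If $x=\rho^s y$ with $1\le s<m$, then the prefix of $x$ of length $n-s\ge\kappa$ is a suffix of $y$. So $x$ and $y$ cannot both lie in $C$. Hence $C,\rho C,\dots,\rho^{m-1}C$ are disjoint subsets of $\Omega$, and $m|C|\le|\Omega|$.

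This works for every set $\Omega$ closed under rotation. The case $\kappa=1$ is the upper bound in (b).

### 3.2 Binary codes suffice

Map $\mathtt A,\mathtt C\mapsto0$ and $\mathtt T,\mathtt G\mapsto1$. This map commutes with complementation and reversal, so the preimage of a $\kappa$-WMU or $f$-APD code has the same property. Every binary word has $2^n$ preimages, of which $\binom n{n/2}$ are balanced when $n$ is even. A binary code of size $\delta2^n$ therefore gives a code of size $\delta|\Omega|$ in $\Omega$.

### 3.3 The median

Given an integer $b\ge0$, let $\ell=\ell(b)$ be the largest integer such that $b$ fair coin tosses contain $0^\ell$ with probability at least 1/2. Then $0\le\ell\le b$, and $\ell\ge1$ if $b\ge1$. By maximality,

$$b\text{ or fewer tosses avoid }0^{\ell+1}\text{ with probability at least }1/2.\tag{1}$$

A word that contains $0^\ell$ either begins with it or contains $10^\ell$. So $\frac12\le2^{-\ell}+b\,2^{-\ell-1}$, that is,

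$$2^\ell\le b+2.\tag{2}$$

Call a word *marked* if it begins with $0^{\ell+1}$, has no other occurrence of $0^{\ell+1}$, and ends in 1. Marked words of equal length form an MU code. Indeed, a nonempty prefix consists of zeros or begins with $0^{\ell+1}$, while a nonempty proper suffix does neither.

### 3.4 The lower bound in (a)

Take $b=m-2$. A word of length $m$ is marked if it begins with $0^{\ell+1}1$, ends in 1, and avoids $0^{\ell+1}$ in between. The first two conditions are compatible because $\ell+2\le m$, and they fix at most $\ell+3$ letters. By (1) and (2), the proportion of marked words is at least
$$2^{-\ell-3}\cdot\frac12\ge\frac1{16m}.$$

Append $\kappa-1$ bits to the marked words in all possible ways. The proportion is unchanged, and the resulting code is $\kappa$-WMU: deleting the last $\kappa-1$ letters of a forbidden prefix–suffix match would leave a nonempty proper match between two marked words. ∎

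### 3.5 The lower bound in (b)

Assume first that $f\ge8$. Put $h=\lfloor f/2\rfloor$ and take $b=h-3$. A *block* is a word of length $h$ that begins with 1, contains $1^{\ell+2}$, and avoids $0^{\ell+1}$.

**Claim.** *A sequence of $h$ fair tosses is a block with probability at least $2^{-6}$.*

Each of the following events has probability at least 1/2, given the earlier ones.

1. The first toss is 1.
2. The next $b$ tosses contain $\ell$ equal consecutive letters (by the definition of $\ell$). Pause as soon as these appear.
3. These $\ell$ letters are ones (complementing the $b$ tosses does not change the time of the pause).
4. The first toss after the pause is 1.
5. The second toss after the pause is 1.
6. The remaining tosses, at most $b$ in number, avoid $0^{\ell+1}$ (by (1)).

If all six occur, the word contains $1^{\ell+2}$, with no $0^\ell$ before it and no $0^{\ell+1}$ after it. This proves the claim.

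Let $C$ consist of the words $0^{\ell+1}y1$ of length $n$ in which $y$ is a prefix of a concatenation of blocks. These words are marked, so $C$ is MU.

The blocks start at position $\ell+2\le h$ and at every $h$-th position after it. So a block starts within the first $h$ letters of any window. Since $f\ge2h$, it ends before the last letter of that window. Thus every window contains $1^{\ell+2}$. Its complement and its reversed complement contain $0^{\ell+2}$, which occurs in no codeword. So $C$ is $f$-APD.

Since $3ph\ge pf\ge n$, a uniformly random $y$ can be obtained by truncating a concatenation of $3p$ independent random words of length $h$. By the claim, these are all blocks with probability at least $2^{-18p}$. Using (2) and $2h\le n$, we get
$$|C|\ge2^{-18p}\,2^{n-\ell-2}\ge2^{-18p}\,\frac{2^n}{4h}\ge2^{-19p}\,\frac{2^n}{n}.\tag{3}$$

If $f\le7$, then $|\Omega|\le4^{7p}<2^{19p}$, so a single codeword suffices. Take $01^{n-1}$ in the binary case, where $f\ge3$, and $\mathtt A^{\lfloor n/2\rfloor}\mathtt C^{\lceil n/2\rceil}$ in the DNA cases. ∎

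The proof of the theorem is now complete.

## 4. Two by-products

**Primer dimers can be avoided for every $\kappa$.** *If $8\le f\le n\le pf$ and $1\le\kappa<n$, then $\Omega$ contains a $\kappa$-WMU, $f$-APD code of size at least $2^{-18p}|\Omega|/(16m)$.*

For fixed $p$ this is order-optimal by (a). Theorems 7 and 8 of [1] treat only $\kappa=1$.

*Proof.* By §3.2 we may work with binary words. If $m\ge h$, the middle bound in (3) suffices.

If $m<h$, use the code of §3.4, but require the appended bits to be a prefix of a concatenation of the blocks of §3.5. This keeps a proportion at least $2^{-18p}$ of the code. Write $\ell=\ell(h-3)$. The first block starts at position $m+1\le h$, so every window contains $1^{\ell+2}$. Since $\ell(m-2)\le\ell$, no codeword contains $0^{\ell+2}$. ∎

**The constant in (b) must decay exponentially in $p$.** *If $n=pf$, then $M\le p\,2^{1-p}|\Omega|/n$.*

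*Proof.* Let $S$ be the set of windows of an MU, $f$-APD code $C\subseteq\Omega$. Cut each word of $\Omega$ into $p$ segments of length $f$. Let $\Omega'$ consist of the words whose first $p-1$ segments lie in $S$.

Complementing any subset of these segments preserves $\Omega$. The $2^{p-1}$ resulting images of $\Omega'$ are disjoint, because $S$ contains no complementary pair. The $f$ disjoint sets $C,\rho C,\dots,\rho^{f-1}C$ all lie in $\Omega'$. Hence $f|C|\le|\Omega'|\le2^{1-p}|\Omega|$. ∎

## Appendix. The error-correcting bound of [1]

Theorem 4 of [1] is a Gilbert–Varshamov bound that is not among the results of Table I. Its proof counts two families of words to be excluded from a Hamming ball. We show that a direct bound on the ball is already at least as strong. Nothing above depends on this appendix.

Let $q\in\{2,4\}$, $d\ge1$, $m=n-\kappa+1$ and $k=\lceil\log_q2m\rceil$, and assume $m\ge2k+2$. Then $2m\ge8>q$, so $k\ge2$. Put $u=1+(q-2)z$ and $v=1+(q-1)z$. For a polynomial $P(z)$, let $\langle P\rangle$ be the sum of its coefficients in degrees less than $d$.

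A Hamming ball of radius $d-1-s$ in length $N$ has volume $\langle z^sv^N\rangle$. By the binomial theorem, the three quantities in [1, Theorem 4] are therefore
$$L_0=\langle uv^{n-k-1}\rangle,\qquad L_2=\langle zu^{m-k-1}v^{\kappa-1}\rangle,$$
$$L_1=(q-1)\sum_{a=0}^{m-2k-2}\langle z^{k+1}u^av^{n-2k-1-a}\rangle.$$
Put $c_q=(q-1)^2(2q-1)/(4q^4)$ and $T=\langle u^2v^{n-k-2}\rangle$.

**Proposition.** *There is a $q$-ary $\kappa$-WMU code of length $n$, minimum distance at least $d$, and size at least $c_qq^n/(mT)$. Moreover, $T\le L_0-L_1-L_2$.*

Theorem 4 of [1] is the same bound with $L_0-L_1-L_2$ in place of $T$.

*Proof.* Let $X$ consist of the words that begin with $0^k$, are nonzero in positions $k+1$ and $m$, and avoid $0^k$ between these positions. As in §§3.3–3.4, $X$ is $\kappa$-WMU. With $t=mq^{-k}\in(\frac1{2q},\frac12]$, the union bound gives, as in [4],
$$|X|\ge(q-1)^2q^{n-k-2}(1-t)=\frac{(q-1)^2}{q^2}\,t(1-t)\,\frac{q^n}{m}\ge c_q\frac{q^n}{m}.$$

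Words of $X$ agree in their first $k$ positions and are nonzero in two further fixed positions. So at most $T$ of them lie within distance $d-1$ of a given one. Greedy selection yields at least $|X|/T$ codewords.

Since $v-u=z$,
$$L_0-T-L_2=\big\langle zuv^{\kappa-1}(v^{m-k-2}-u^{m-k-2})\big\rangle=\sum_{a=0}^{m-k-3}\langle z^2u^{a+1}v^{n-k-3-a}\rangle.$$
If $P$ has nonnegative coefficients, then $\langle uP\rangle\ge(q-1)\langle zP\rangle$ and $\langle vP\rangle\ge\langle zP\rangle$. For $a\le m-2k-2$, apply the first inequality once and the second $k-2$ times. This shows that the $a$-th term above is at least the $a$-th term of $L_1$. The other terms are nonnegative, so $L_0-T-L_2\ge L_1$. ∎
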